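\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
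\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\numberwithin{equation}{section}

\begin{document}
\title[Homology-determined $t$-structures]{Homology-determined $t$-structures beyond boundedness and $\tau$-tilting finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
ICE sequences in an abelian category parametrize the homology-determined preaisles of its derived category. We study which of these preaisles are aisles. If there are enough injectives, we prove that the aisles in the bounded below derived category correspond exactly to the contravariantly finite ICE sequences. This fails in $D^b(\fmod\Lambda)$ for a finite dimensional algebra $\Lambda$. We determine the obstruction for eventually constant sequences, and thereby classify all homology-determined $t$-structures, bounded or not, when $\Lambda$ is $\tau$-tilting finite. For arbitrary $\Lambda$, we show that Sakai's sequences of intervals of torsion classes classify the intermediate homology-determined $t$-structures on $D^+(\Mod\Lambda)$ whose coaisles are closed under direct limits. For algebras with two simple modules over an algebraically closed field, all of these restrict to $D^b(\fmod\Lambda)$ only if $\Lambda$ is $\tau$-tilting finite. To show this, we prove Demonet's lattice point conjecture for such algebras.
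\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A torsion pair in an abelian category $\cA$ gives a $t$-structure on the derived category \cite{HRS}, and a wide subcategory gives a thick subcategory \cite{ZC}. Both constructions select complexes by conditions on their cohomology objects. Stanley and van Roosmalen \cite{SR} classified all preaisles defined in this way, the \emph{homology-determined} preaisles, by sequences $\cC=\{\cC(k)\}_{k\in\Z}$ of subcategories of $\cA$. Sakai \cite{Sak} identified these sequences with \emph{ICE sequences}, whose terms are closed under images, cokernels and extensions.

To classify $t$-structures, one has to know when the preaisle of $\cC$ is an aisle. It is necessary that each $\cC(k)$ be contravariantly finite \cite[Proposition 5.1]{Sak}, and the converse is left open in \cite{Sak}. For $D^b(\cA)$, it is known when $\cA$ is hereditary with enough injectives, and it can fail without enough injectives \cite{SR}. It is also known when $\cA$ is contravariantly finite in $D^b(\cA)$ and $\cC(k)=0$ for large $k$ \cite[Proposition 5.2]{Sak}. Our first result is that, in the bounded below derived category, the converse needs neither heredity nor any condition on the shape of the sequence.

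\begin{theoremi}[Theorem \ref{thm:plus}]\label{thm:1}
Let $\cA$ be an abelian category with enough injectives. Then there is a bijection between
\begin{enumerate}
\item contravariantly finite ICE sequences in $\cA$,
\item homology-determined aisles in $D^+(\cA)$.
\end{enumerate}
\end{theoremi}

The proof constructs the truncation of a complex one cohomology object at a time. This allows us to return to $D^b(\fmod\Lambda)$ for a finite dimensional algebra $\Lambda$, where the converse is already false in global dimension two (Example \ref{ex:main}). The obstruction comes from the wide subcategory $\bigcap_k\cC(k)$. We call a wide subcategory $\cW$ \emph{perfect} if $\Lambda$ has a reflection into the complexes with cohomology in $\cW$ which is a perfect complex (Definition \ref{def:perfect}).

\begin{theoremi}[Theorem \ref{thm:bdd}, Corollary \ref{cor:tf}]\label{thm:2}
Let $\Lambda$ be a finite dimensional algebra, and let $\cC$ be an ICE sequence in $\fmod\Lambda$ with $\cC(k)=\cW$ for all large $k$. Then $\cC$ gives an aisle in $D^b(\fmod\Lambda)$ if and only if $\cC$ is contravariantly finite and $\cW$ is perfect. In particular, if $\Lambda$ is $\tau$-tilting finite, then there is a bijection between
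\begin{enumerate}
\item ICE sequences $\cC$ in $\fmod\Lambda$ such that $\bigcap_k\cC(k)$ is perfect,
\item all homology-determined aisles in $D^b(\fmod\Lambda)$.
\end{enumerate}
\end{theoremi}

The classification of bounded $t$-structures in \cite[Theorem 2]{Sak} lies within the case $\cW=0$.

The other main result of \cite{Sak} describes intermediate $t$-structures by \emph{decreasing sequences of maximal meet intervals} in the lattice $\tors\Lambda$ of torsion classes, provided that $\Lambda$ is $\tau$-tilting finite. For general $\Lambda$, Hanson \cite{Han} parametrized the sequences of functorially finite intervals by preordered $\tau^{-1}$-rigid modules. (In \cite{Han}, the term ``contravariantly finite'' refers to left approximations. For a $\tau$-tilting infinite algebra, those sequences give only some of the $t$-structures, since every torsion class gives one.) We remove the assumption on $\Lambda$ by allowing infinitely generated modules.

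\begin{theoremi}[Theorems \ref{thm:noeth} and \ref{thm:lattice}]\label{thm:3}
For a right noetherian ring $R$, the ICE sequences in $\fmod R$ are in bijection with the $t$-structures on $D^+(\Mod R)$ whose aisles are homology-determined and whose coaisles are closed under direct limits. For any finite dimensional algebra $\Lambda$ and any $n\geq1$, this gives a bijection between
\begin{enumerate}
\item the $(n+1)$-intermediate $t$-structures of this kind on $D^+(\Mod\Lambda)$,
\item decreasing sequences of maximal meet intervals in $\tors\Lambda$ of length $n$.
\end{enumerate}
\end{theoremi}

If $\Lambda$ is $\tau$-tilting finite, then the $t$-structures in (1) restrict to $D^b(\fmod\Lambda)$, and one recovers \cite[Theorem 3]{Sak}. The closest earlier results on large derived categories concern commutative noetherian rings \cite{AJS,HN} and hereditary rings \cite{AH}.

It remains to ask whether $\tau$-tilting finiteness is necessary for the statement in $D^b(\fmod\Lambda)$. This is the question in \cite[Remark 5.17]{Sak}, see also \cite{AS}. We answer it for algebras with two simple modules.

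\begin{theoremi}[Theorems \ref{thm:demonet} and \ref{thm:sharp}]\label{thm:4}
Let $\Lambda$ be a finite dimensional algebra with two simple modules over an algebraically closed field. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is $\tau$-tilting finite.
\item Every ICE sequence in $\fmod\Lambda$ of length $3$ gives an aisle in $D^b(\fmod\Lambda)$.
\item Every wide subcategory of $\fmod\Lambda$ is functorially finite.
\item Every element of $K_0(\proj\Lambda)$ is the class of a two-term presilting complex.
\end{enumerate}
\end{theoremi}

The implication from (4) to (1) is Demonet's lattice point conjecture \cite[Question 3.49]{Dem} for these algebras. We pass from it to (3) by a recent theorem of Asai \cite{Asa}.

Two questions are not settled here. We do not prove Theorem \ref{thm:4} for more than two simple modules. Also, for a $\tau$-tilting infinite algebra, we do not know whether the ICE sequence of a homology-determined aisle in $D^b(\fmod\Lambda)$ must be eventually constant. For sequences which are not, we only have the less explicit criterion of Proposition \ref{prop:restrict}.

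\medskip
\noindent
{\bf Organization.}
Section \ref{sec:pre} recalls ICE sequences. Theorems \ref{thm:1}, \ref{thm:2}, \ref{thm:3} and \ref{thm:4} are proved in Sections \ref{sec:plus}, \ref{sec:bdd}, \ref{sec:large} and \ref{sec:two}, respectively.

\medskip
\noindent
{\bf Conventions and notation.}
The letter $\cA$ stands for an abelian category and $\Lambda$ for a finite dimensional algebra over a field $K$. Subcategories are strictly full and additive. We write $\Mod R$ for the category of right $R$-modules and $\fmod R$ for that of finitely generated ones. We regard $D^b(\cA)$ as the subcategory of $D^+(\cA)$ of complexes with bounded cohomology. The symbols $\tau^{\leq n}$ and $\tau^{\geq n}$ denote the standard truncations, and $\cU^\perp$ consists of the objects $X$ with $\Hom(\cU,X)=0$. The set $\N$ contains $0$.

\section{Preliminaries}\label{sec:pre}

We recall the notions and results of \cite{SR,Sak} that we need.

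A subcategory of $\cA$ closed under extensions is a \emph{torsion class} if it is closed under quotients, \emph{wide} if it is closed under kernels and cokernels, and \emph{ICE-closed} if it is closed under images and cokernels. For an ICE-closed subcategory $\cB$, the subcategory
\[
\alpha\cB=\{N\in\cB\mid \Ker f\in\cB\text{ for all } f\colon M\to N\text{ with }M\in\cB\}
\]
is wide \cite[Proposition 4.2]{Eno}. A \emph{right $\cB$-approximation} of an object $X$ is a morphism $B\to X$ with $B\in\cB$ through which all morphisms from objects of $\cB$ to $X$ factor. If every object has one, then $\cB$ is \emph{contravariantly finite}. If the dual condition also holds, then $\cB$ is \emph{functorially finite}.

\begin{definition}\cite[Sections 4 and 5]{Sak}
An \emph{ICE sequence} in $\cA$ is a sequence $\cC=\{\cC(k)\}_{k\in\Z}$ of ICE-closed subcategories such that each $\cC(k+1)$ is a torsion class in $\alpha(\cC(k))$. It is \emph{contravariantly finite} if all its terms are. It has \emph{length $n+1$} if $\cC(-n)=\cA$ and $\cC(1)=0$.
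\end{definition}

We call $\cC$ \emph{eventually constant} if $\cC(k)$ is independent of $k$ for $k\gg0$.

\begin{proposition}\cite[Propositions 3.3 and 4.2]{Sak}\label{prop:ice}
A sequence of subcategories with $\cC(k)\se\cC(k-1)$ for all $k$ is an ICE sequence if and only if the following hold for all $k$.
\begin{enumerate}
\item $\cC(k)$ is closed under extensions.
\item If $f\colon M\to N$ is a morphism with $M\in\cC(k-1)$ and $N\in\cC(k)$, then $\Ker f\in\cC(k-1)$ and $\Coker f\in\cC(k)$.
\end{enumerate}
\end{proposition}

In particular, a constant sequence is an ICE sequence exactly when its value is wide, and the final value of an eventually constant ICE sequence is wide.

A \emph{preaisle} in a triangulated category is a subcategory $\cU$ closed under extensions and positive shifts. It is an \emph{aisle} if $(\cU,\cU^\perp)$ is a $t$-structure, that is, if every object $X$ lies in a triangle $U\to X\to V\to U[1]$ with $U\in\cU$ and $V\in\cU^\perp$. In this case $\cU^\perp$ is the \emph{coaisle}, $\cU$ is its left orthogonal, and $X\mapsto U$ is right adjoint to the inclusion of $\cU$.

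Let $*\in\{+,b\}$ and $\cD=D^*(\cA)$. A preaisle $\cU$ in $\cD$ is \emph{homology-determined} if an object $X$ belongs to $\cU$ exactly when all $(H^kX)[-k]$ do. It is \emph{$(n+1)$-intermediate} if $\cD^{\leq -n}\se\cU\se\cD^{\leq0}$. For an ICE sequence $\cC$, put
\[
\theta^*(\cC)=\{X\in D^*(\cA)\mid H^kX\in\cC(k)\text{ for all }k\}.
\]
For the constant sequence with value $\cW$, we write $D^*_\cW$ instead.

\begin{theorem}\cite[Theorem 4.11]{SR}, \cite[Theorem 4.5, Corollary 4.9, Proposition 5.1]{Sak}\label{thm:known}
The map $\theta^*$ is a bijection from ICE sequences in $\cA$ to homology-determined preaisles in $D^*(\cA)$. Sequences of length $n+1$ correspond to $(n+1)$-intermediate preaisles. If $\theta^*(\cC)$ is an aisle, then $\cC$ is contravariantly finite.
\end{theorem}

\section{Aisles in the bounded below derived category}\label{sec:plus}

In this section, $\cA$ has enough injectives and $\cC$ is an ICE sequence in $\cA$. Morphisms between complexes are taken in $D^+(\cA)$. We make a complex orthogonal to $\theta^+(\cC)$ in successive steps, starting from its lowest degree.

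\begin{definition}
An object $X$ of $D^+(\cA)$ is \emph{$k$-reduced} (for $\cC$) if $\Hom(M[-j],X)=0$ for all $j<k$ and $M\in\cC(j)$.
\end{definition}

A complex concentrated in degrees $\geq k$ is $k$-reduced.

\begin{lemma}\label{lem:coaisle}
An object $V$ of $D^+(\cA)$ lies in $\theta^+(\cC)^\perp$ if and only if it is $k$-reduced for all $k$.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose that $V$ is $k$-reduced for all $k$. Every object of $\theta^b(\cC)$ is a finite iterated extension of objects $M[-j]$ with $M\in\cC(j)$, so $\Hom(\theta^b(\cC),V)=0$. Let $Y\in\theta^+(\cC)$ and $Y_n=\tau^{\leq n}Y$. Represent $V$ by a bounded below complex of injectives. Then the complex $\Hom^\bullet(Y,V)$ is the inverse limit of the complexes $\Hom^\bullet(Y_n,V)$, and the transition maps are surjective. By \cite[Theorem 3.5.8]{Wei}, there is an exact sequence
\[
0\to{\varprojlim}^1\Hom(Y_n[1],V)\to\Hom(Y,V)\to\varprojlim\Hom(Y_n,V)\to0.
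\]
The outer terms vanish because $Y_n$ and $Y_n[1]$ lie in $\theta^b(\cC)$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $X$ be $k$-reduced, and put $F(M)=\Hom(M[-k],X)$ for $M\in\cA$. For every morphism $f\colon M\to N$ with $M\in\cC(k-1)$ and $N\in\cC(k)$, the sequence
\[
0\to F(\Coker f)\to F(N)\to F(M)
\]
is exact.
\end{lemma}

\begin{proof}
After a shift, we may assume $k=0$. Let $Z$ be the cone of $f$. Since $\Hom(M[1],X)=0$, the sequence $0\to\Hom(Z,X)\to F(N)\to F(M)$ is exact. Consider the triangle
\[
(\Ker f)[1]\to Z\to\Coker f\to(\Ker f)[2].
\]
We have $\Ker f\in\cC(-1)\se\cC(-2)$ by Proposition \ref{prop:ice}. Hence the first and last terms have no nonzero morphisms to $X$, and $F(\Coker f)\to\Hom(Z,X)$ is bijective.
\end{proof}

The next proposition is the inductive step. Its first part adapts the usual passage from approximations to coreflections (compare \cite{CCS}), and its second part is a variant of Wakamatsu's lemma.

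\begin{proposition}\label{prop:step}
Suppose that $\cC(k)$ is contravariantly finite in $\cA$ and that $X$ is $k$-reduced.
\begin{enumerate}
\item There are $A\in\cC(k)$ and $a\colon A[-k]\to X$ such that the induced map $\Hom(M,A)\to\Hom(M[-k],X)$ is bijective for all $M\in\cC(k)$.
\item The cone of $a$ is $(k+1)$-reduced.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $k=0$.

(1) If $I$ is a bounded below complex of injectives, then every morphism from an object of $\cA$ to $I$ factors through the object $Z^0(I)$ of cocycles. Thus $\cA$, and therefore $\cC(0)$, is contravariantly finite in $D^+(\cA)$.

Take a right $\cC(0)$-approximation $b\colon B\to X$, a triangle $Y\to B\xrightarrow{b}X\to Y[1]$, and a right $\cC(0)$-approximation $B'\to Y$. Let $u\colon B'\to B$ be the composite. Then $bu=0$, and every $h\colon M\to B$ with $M\in\cC(0)$ and $bh=0$ factors through $u$. Let $p\colon B\to A$ be the cokernel of $u$, so that $A\in\cC(0)$. By Lemma \ref{lem:exact}, we have $b=ap$ for some $a\colon A\to X$. Hence $a$ is a right $\cC(0)$-approximation, which proves surjectivity.

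Choose $s\colon A\to B$ with $a=bs$. Then $b(1-sp)=0$, so $1-sp$ factors through $u$, and $p=psp$. Since $p$ is an epimorphism, $ps=1$. Now let $g\colon M\to A$ satisfy $M\in\cC(0)$ and $ag=0$. Then $bsg=0$, so $sg$ factors through $u$, and $g=psg=0$. This proves injectivity.

(2) We first note the following consequence of (1).
\begin{equation}\label{eq:split}
\text{If $a$ factors through $\pi\colon A\to A'$ with $A'\in\cC(0)$, then $\pi$ is a split monomorphism.}
\end{equation}
Indeed, if $a=a'\pi$, then $a'=as'$ for some $s'\colon A'\to A$, and $as'\pi=a$ gives $s'\pi=1$.

Let $X'$ be the cone of $a$. For $i\geq0$ and $M\in\cC(-i)$, consider the exact sequence
\[
\Hom(M[i],A)\to\Hom(M[i],X)\to\Hom(M[i],X')\to\Hom(M[i],A[1])\xrightarrow{\varphi}\Hom(M[i],X[1]).
\]
The first map is surjective: for $i=0$ this holds by (1), and for $i>0$ its target is zero. So it suffices to show that $\varphi$ is injective. For $i\geq2$, its source is zero.

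Let $i=1$, and let $f\colon M\to A$ satisfy $af=0$. By Lemma \ref{lem:exact}, $a$ factors through $A\to\Coker f$, and $\Coker f\in\cC(0)$ by Proposition \ref{prop:ice}. By \eqref{eq:split}, the morphism $A\to\Coker f$ is a monomorphism. Thus $f=0$.

Let $i=0$, and represent an element of $\Ker\varphi$ by an extension $0\to A\to E\to M\to0$. Then $a$ factors through $A\to E$, and $E\in\cC(0)$. By \eqref{eq:split}, the extension splits.
\end{proof}

We now pass to the limit.

\begin{theorem}\label{thm:plus}
The map $\theta^+$ restricts to a bijection between
\begin{enumerate}
\item contravariantly finite ICE sequences in $\cA$,
\item homology-determined aisles in $D^+(\cA)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}, we only have to show that $\theta^+(\cC)$ is an aisle when $\cC$ is contravariantly finite. Let $X$ be a complex of injectives concentrated in degrees $\geq m$. We construct bounded below complexes of injectives
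\[
X=X_m\se X_{m+1}\se X_{m+2}\se\cdots
\]
such that $X_k$ is $k$-reduced. Given $X_k$, take $a_k\colon A_k[-k]\to X_k$ as in Proposition \ref{prop:step}. Let $J_k$ be an injective resolution of $A_k[-k]$ concentrated in degrees $\geq k$, with $J_k=0$ if $A_k=0$. Represent $a_k$ by a chain map $J_k\to X_k$, and let $X_{k+1}$ be its mapping cone. Then $X_{k+1}$ is $(k+1)$-reduced, and $X_{k+1}/X_k=J_k[1]$ is concentrated in degrees $\geq k-1$.

In each degree the chain becomes stationary. Hence its union $V$ is a bounded below complex over $\cA$, and $V/X_k$ is concentrated in degrees $\geq k-1$. With $U=(V/X)[-1]$, we obtain a triangle
\[
U\to X\to V\to U[1].
\]

Put $U_k=(X_k/X)[-1]$. Then $U_m=0$ and $U_{k+1}/U_k=J_k$. By induction, $H^jU_k\cong A_j$ for $m\leq j<k$, and $H^jU_k=0$ for all other $j$. Since $U/U_k$ is concentrated in degrees $\geq k$, we get
\begin{equation}\label{eq:coh}
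H^jU\cong A_j\in\cC(j)\quad(j\geq m),\qquad H^jU=0\quad(j<m).
\end{equation}
Thus $U\in\theta^+(\cC)$.

Let $M\in\cC(j)$, and take $k\geq\max\{m,j+2\}$. Then $\Hom(M[-j],X_k)=0$ because $X_k$ is $k$-reduced, and $\Hom(M[-j],V/X_k)=0$ for degree reasons. Hence $\Hom(M[-j],V)=0$. Lemma \ref{lem:coaisle} now gives $V\in\theta^+(\cC)^\perp$.
\end{proof}

For a contravariantly finite ICE sequence $\cC$, we denote by $\sigma_\cC$ the right adjoint to the inclusion $\theta^+(\cC)\to D^+(\cA)$. The construction shows how it depends on the tail of $\cC$.

\begin{corollary}\label{cor:tail}
Let $\cC$ and $\cC'$ be contravariantly finite ICE sequences, and let $n\in\Z$.
\begin{enumerate}
\item If $\cC(k)=\cC'(k)$ for $k\geq n$ and $X$ is $n$-reduced for both sequences, then $\sigma_\cC X\cong\sigma_{\cC'}X$.
\item For $X\in D^b(\cA)$, there is an object $X'\in D^b(\cA)$ which is $n$-reduced for $\cC$ and satisfies $H^k(\sigma_\cC X)\cong H^k(\sigma_\cC X')$ for all $k\geq n$.
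\end{enumerate}
\end{corollary}

\begin{proof}
Run the construction with $m\leq n$. If $X$ is $n$-reduced, then $A_k=0$ for $k<n$, so $X_n=X$. The later steps use only the terms $\cC(k)$ with $k\geq n$. This proves (1). For (2), take $X'=X_n$, which has bounded cohomology. The constructions for $X$ and $X'$ agree from the $n$-th step on, so \eqref{eq:coh} applies.
\end{proof}

\section{Aisles in the bounded derived category}\label{sec:bdd}

We next ask when the $t$-structures of Theorem \ref{thm:plus} restrict to bounded complexes. In the first two propositions, $\cA$ is any abelian category with enough injectives and $\cC$ is an ICE sequence in $\cA$.

\begin{proposition}\label{prop:restrict}
The preaisle $\theta^b(\cC)$ is an aisle in $D^b(\cA)$ if and only if $\cC$ is contravariantly finite and $\sigma_\cC$ preserves $D^b(\cA)$. The last condition means that, for each $X\in D^b(\cA)$, only finitely many of the objects $A_j$ in \eqref{eq:coh} are nonzero.
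\end{proposition}

\begin{proof}
Sufficiency is clear. Suppose that $\theta^b(\cC)$ is an aisle. Then $\cC$ is contravariantly finite by Theorem \ref{thm:known}. Let $U\to X\to V\to U[1]$ be the truncation triangle of $X$ in $D^b(\cA)$. Lemma \ref{lem:coaisle} gives $V\in\theta^+(\cC)^\perp$, so $\sigma_\cC X\cong U$ is bounded.
\end{proof}

\begin{proposition}\label{prop:limit}
Suppose that $\cC$ is contravariantly finite and that $\cC(k)=\cW$ for $k\geq n$. Then $\theta^b(\cC)$ is an aisle in $D^b(\cA)$ if and only if $D^b_\cW$ is.
\end{proposition}

\begin{proof}
Let $\sigma_\cW$ be the functor attached to the constant sequence $\cW$. It commutes with shifts because $D^+_\cW$ is a triangulated subcategory. By Proposition \ref{prop:restrict}, we have to show that $\sigma_\cC$ preserves $D^b(\cA)$ if and only if $\sigma_\cW$ does. Let $X\in D^b(\cA)$.

Suppose that $\sigma_\cC$ preserves $D^b(\cA)$. For large $l$, the object $X[-l]$ is $n$-reduced for both sequences. By Corollary \ref{cor:tail} (1), the object $(\sigma_\cW X)[-l]\cong\sigma_\cC(X[-l])$ is bounded.

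Suppose that $\sigma_\cW$ preserves $D^b(\cA)$, and take $X'$ as in Corollary \ref{cor:tail} (2). Since $\cW\se\cC(j)$ for all $j$, the object $X'$ is also $n$-reduced for the constant sequence. Hence $\sigma_\cC X'\cong\sigma_\cW X'$ is bounded, and so is $\sigma_\cC X$.
\end{proof}

For the rest of this section, let $\cA=\fmod\Lambda$, and write $D=\Hom_K(-,K)$. By \cite[Proposition 4.12]{Eno}, a wide subcategory is functorially finite if and only if it is equivalent to $\fmod\Gamma$ for a finite dimensional algebra $\Gamma$. We use the following known consequence.

\begin{lemma}\label{lem:ff}
A contravariantly finite wide subcategory $\cW$ of $\fmod\Lambda$ is functorially finite and has only finitely many simple objects.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:step} (1) for the constant sequence, the restriction of $\Hom(-,D\Lambda)$ to $\cW$ is represented by some $I\in\cW$. This functor is exact and faithful, so $I$ is an injective cogenerator of the length category $\cW$. Hence $D\Hom(-,I)$ is an equivalence $\cW\to\fmod\End(I)$.
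\end{proof}

\begin{definition}\label{def:perfect}
A wide subcategory $\cW$ of $\fmod\Lambda$ is \emph{perfect} if there is a morphism $\eta\colon\Lambda\to P$ in $K^b(\proj\Lambda)$ such that all cohomology modules of $P$ lie in $\cW$ and the induced map
\[
\Hom(P,M[i])\to\Hom(\Lambda,M[i])
\]
is bijective for all $M\in\cW$ and $i\in\Z$.
\end{definition}

For instance, $0$ and $\fmod\Lambda$ are perfect, with $P=0$ and $P=\Lambda$, respectively.

\begin{proposition}\label{prop:perfect}
Let $\cW$ be a contravariantly finite wide subcategory of $\fmod\Lambda$. Then $D^b_\cW$ is an aisle in $D^b(\fmod\Lambda)$ if and only if $\cW$ is perfect.
\end{proposition}

\begin{proof}
Suppose that $\cW$ is perfect, and let $N\in K^b(\proj\Lambda)$ be the cone of $\eta$. Then $\Hom(N,D^b_\cW)=0$. For $Y\in D^+_\cW$, we have $\Hom(N,\tau^{\geq l}Y)=0$ when $l$ is large. Hence $\Hom(N,D^+_\cW)=0$ as well. Since $P\in D^+_\cW$, we obtain
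\[
H^i(\sigma_\cW X)\cong\Hom(\Lambda,\sigma_\cW X[i])\cong\Hom(P,\sigma_\cW X[i])\cong\Hom(P,X[i]).
\]
If $X$ is bounded, the last group vanishes for large $i$. Thus $D^b_\cW$ is an aisle by Proposition \ref{prop:restrict}.

Conversely, suppose that $D^b_\cW$ is an aisle. By Lemma \ref{lem:ff}, the wide subcategory $D\cW$ of $\fmod\Lambda^{\rm op}$ is contravariantly finite. Apply Theorem \ref{thm:plus} to it and dualize. This gives a triangle $N\to\Lambda\to P\to N[1]$ in $D^-(\fmod\Lambda)$ such that $P$ has its cohomology in $\cW$ and $\Hom(N,D^b_\cW)=0$. In particular,
\begin{equation}\label{eq:refl}
\Hom(P,Y)\xrightarrow{\ \sim\ }\Hom(\Lambda,Y)\qquad(Y\in D^b_\cW).
\end{equation}
It remains to show that $P$ lies in $K^b(\proj\Lambda)$.

Let $S$ be a simple module, and take a triangle $U\to S\to V\to U[1]$ in $D^b(\fmod\Lambda)$ with $U\in D^b_\cW$ and $V\in(D^b_\cW)^\perp$. Fix $i$. We have $\Hom(\tau^{\geq l}P,V[i])=0$ for all $l$, and $\Hom(\tau^{\leq l-1}P,V[i])=0$ for $l\ll0$. Hence $\Hom(P,V[i])=0$ for every $i$. Together with \eqref{eq:refl}, this gives
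\[
\Hom(P,S[i])\cong\Hom(P,U[i])\cong H^iU,
\]
which is zero for large $i$. Represent $P$ by a minimal bounded above complex of projectives. Then the left hand side is $\Hom_\Lambda(P^{-i},S)$. As there are only finitely many simple modules, $P^{-i}=0$ for large $i$.
\end{proof}

Theorem \ref{thm:known} and Propositions \ref{prop:limit} and \ref{prop:perfect} together prove the main result of this section.

\begin{theorem}\label{thm:bdd}
Let $\cC$ be an eventually constant ICE sequence in $\fmod\Lambda$. Then $\theta^b(\cC)$ is an aisle in $D^b(\fmod\Lambda)$ if and only if $\cC$ is contravariantly finite and $\bigcap_k\cC(k)$ is perfect.
\end{theorem}

The algebra $\Lambda$ is \emph{$\tau$-tilting finite} if it has only finitely many indecomposable two-term presilting complexes up to isomorphism. Equivalently, it has finitely many torsion classes, or finitely many bricks \cite{AIR,DIJ}.

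\begin{corollary}\label{cor:tf}
If $\Lambda$ is $\tau$-tilting finite, then $\theta^b$ gives a bijection between
\begin{enumerate}
\item ICE sequences $\cC$ in $\fmod\Lambda$ such that $\bigcap_k\cC(k)$ is perfect,
\item homology-determined aisles in $D^b(\fmod\Lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every ICE-closed subcategory has the form $\cT\cap\cT'^{\perp}$ for torsion classes $\cT$ and $\cT'$ \cite[Section 3]{ES}, so there are only finitely many. They are all functorially finite by \cite[Proposition 4.20]{ES}. Hence every ICE sequence is eventually constant and contravariantly finite, and Theorem \ref{thm:bdd} applies.
\end{proof}

Perfectness is not automatic, and it cannot be read off from the lattice of torsion classes.

\begin{example}\label{ex:main}
Let $\Lambda$ be the path algebra of $1\rightleftarrows2$ modulo the cycle of length two at the vertex $1$. The projective modules $P_1$ and $P_2$ are uniserial, with composition factors $1,2$ and $2,1,2$ from the top. The simple modules have resolutions
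\[
0\to P_1\to P_2\to P_1\to S_1\to0,\qquad 0\to P_1\to P_2\to S_2\to0.
\]
So $\Lambda$ has global dimension two, and its Euler form satisfies $\chi(S_1,S_1)=2$. The subcategory $\cW=\add S_1$ is wide and functorially finite. If it were perfect, then $\chi(P,S_1)=\chi(\Lambda,S_1)=1$. But the class of $P$ is a multiple of that of $S_1$, so $\chi(P,S_1)$ is even. Hence the constant sequence $\cW$ is contravariantly finite and does not give an aisle in $D^b(\fmod\Lambda)$.

Now let $\Pi=\Lambda/\rad^2\Lambda$, with indecomposable projective modules $Q_1$ and $Q_2$. Both $\tors\Lambda$ and $\tors\Pi$ are the hexagon lattice, and both algebras have six wide subcategories. The proper nonzero ones for $\Pi$ are $\add S_i$ and $\add Q_i$ for $i=1,2$. They are perfect: take $P=(Q_{3-i}\to Q_i)$ in degrees $-1,0$ with nonzero differential, and $P=Q_i^{\oplus2}$, respectively. Thus $D^b(\fmod\Pi)$ has six homology-determined aisles that are thick subcategories, while $D^b(\fmod\Lambda)$ has fewer.
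\end{example}

\section{A classification via the lattice of torsion classes}\label{sec:large}

In this section, $R$ is a right noetherian ring. We show that every ICE sequence in $\fmod R$ gives a $t$-structure on $D^+(\Mod R)$, and we characterize the $t$-structures that arise.

Let $\cB$ be a subcategory of $\fmod R$ closed under direct summands, and let $\vec\cB$ consist of the direct limits of modules in $\cB$. We use Lenzing's criterion \cite{Len}, \cite[Section 4.1]{CB}: a module $M$ lies in $\vec\cB$ if and only if every morphism from a finitely generated module to $M$ factors through an object of $\cB$. It follows that $\vec\cB$ is closed under filtered colimits and direct sums, and that $\vec\cB\cap\fmod R=\cB$.

For an ICE sequence $\cC$ in $\fmod R$, let $\vec\cC$ be the sequence obtained by applying this operation to each term. The next result extends known facts on torsion classes \cite{CB} and wide subcategories \cite{AS}.

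\begin{proposition}\label{prop:lift}
The sequence $\vec\cC$ is a contravariantly finite ICE sequence in $\Mod R$.
\end{proposition}

\begin{proof}
We verify the conditions of Proposition \ref{prop:ice}. Let $0\to L\to E\to N\to0$ be exact with $L,N\in\vec\cC(k)$, and let $h\colon X\to E$ be a morphism with $X\in\fmod R$. The composite $X\to N$ factors through some $N'\in\cC(k)$. Hence $h$ factors through the pullback $E'$, which is an extension of $N'$ by $L$. Write $L=\varinjlim L_i$ with $L_i\in\cC(k)$. Since $R$ is right noetherian, $\Ext^1(N',L)=\varinjlim\Ext^1(N',L_i)$. So $E'$ is a direct limit of extensions of $N'$ by the modules $L_i$, and these extensions lie in $\cC(k)$. Therefore $h$ factors through $\cC(k)$, and $E\in\vec\cC(k)$.

Let $f\colon M\to N$ be a morphism with $M\in\vec\cC(k-1)$ and $N\in\vec\cC(k)$. Regard $f$ as a module over the ring of triangular $2\times2$ matrices over $R$. Consider a morphism $(X\to Y)\to(M\to N)$ with $X,Y\in\fmod R$. Factor $X\to M$ through some $M'\in\cC(k-1)$. Then factor the induced morphism from the pushout $M'\sqcup_XY$ to $N$ through some $N'\in\cC(k)$. The given morphism now factors through $(M'\to N')$. By Lenzing's criterion, $f$ is a direct limit of morphisms from objects of $\cC(k-1)$ to objects of $\cC(k)$. Since direct limits are exact, $\Ker f\in\vec\cC(k-1)$ and $\Coker f\in\vec\cC(k)$.

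Finally, let $M\in\Mod R$. The category of morphisms $C\to M$ with $C\in\cC(k)$ is essentially small. It is filtered because $\cC(k)$ is closed under finite direct sums and cokernels. The colimit $M'$ of the modules $C$ over this category lies in $\vec\cC(k)$ and maps to $M$. Given $g\colon\varinjlim Y_i\to M$ with $Y_i\in\cC(k)$, the canonical morphisms $Y_i\to M'$ are compatible and lift $g$. Thus $M'\to M$ is a right $\vec\cC(k)$-approximation.
\end{proof}

We say that a subcategory $\cV$ of $D^+(\Mod R)$ is \emph{closed under direct limits} if $\varinjlim V_i\in\cV$ for every direct system of complexes $V_i\in\cV$ and chain maps in which all $V_i$ vanish below a common degree.

\begin{proposition}\label{prop:direct}
The subcategory $\theta^+(\vec\cC)$ is an aisle in $D^+(\Mod R)$. Its coaisle is
\[
\{V\in D^+(\Mod R)\mid\Hom(M[-k],V)=0\text{ for all $k\in\Z$ and $M\in\cC(k)$}\},
\]
and this is closed under direct limits.
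\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{prop:lift} and Theorem \ref{thm:plus}. The coaisle is clearly contained in the displayed subcategory. Let $V$ belong to the latter. It is $k$-reduced for $\vec\cC$ when $k\ll0$. Suppose that it is $k$-reduced, and let $Y=\varinjlim Y_i$ with $Y_i\in\cC(k)$. Then $Y$ is the cokernel of a morphism $\bigoplus_{i\leq j}Y_i\to\bigoplus_iY_i$ in $\vec\cC(k)$. By Lemma \ref{lem:exact}, $\Hom(Y[-k],V)$ embeds in $\prod_i\Hom(Y_i[-k],V)=0$. So $V$ is $(k+1)$-reduced. By induction and Lemma \ref{lem:coaisle}, $V$ lies in the coaisle.

Each $M\in\fmod R$ has a resolution by finitely generated projective modules. Hence $\Hom(M[-k],-)$ commutes with direct limits of complexes that vanish below a common degree. This gives the last assertion.
\end{proof}

For the converse, we truncate a direct system of finitely generated modules, as Angeleri H\"ugel and Hrbek do for hereditary rings \cite[Section 3]{AH}. Closure under images takes the place of heredity.

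\begin{proposition}\label{prop:converse}
Let $\cE$ be an ICE sequence in $\Mod R$ such that $\theta^+(\cE)$ is an aisle whose coaisle $\cV$ is closed under direct limits. Then the subcategories $\cC(k)=\cE(k)\cap\fmod R$ form an ICE sequence in $\fmod R$, and $\cE=\vec\cC$.
\end{proposition}

\begin{proof}
The first assertion is immediate from Proposition \ref{prop:ice}. The subcategory $\cE(k)$ is closed under cokernels. It is closed under direct sums because $\theta^+(\cE)$ is the left orthogonal of $\cV$. Thus $\vec\cC(k)\se\cE(k)$.

Let $Y\in\cE(k)$, and let $Y_\bullet=(Y_i)_{i\in I}$ be the direct system of its finitely generated submodules. The category $\cG$ of functors $I\to\Mod R$ is a Grothendieck category, so it has enough injectives. Let $\cE^I(j)$ consist of the functors with values in $\cE(j)$. Then $\cE^I$ is an ICE sequence in $\cG$. By Theorem \ref{thm:known}, each $\cE(j)$ is contravariantly finite. Applying Proposition \ref{prop:step} (1) to modules placed in degree $j$, we see that the inclusion $\cE(j)\to\Mod R$ has a right adjoint. Applying this adjoint pointwise shows that $\cE^I$ is contravariantly finite. Hence Theorem \ref{thm:plus} gives a triangle
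\[
U_\bullet\to Y_\bullet[-k]\to V_\bullet\to U_\bullet[1]
\]
in $D^+(\cG)$ with $U_\bullet\in\theta^+(\cE^I)$ and $V_\bullet\in\theta^+(\cE^I)^\perp$.

Evaluation at $i\in I$ is exact and has an exact left adjoint $L_i$. Explicitly, $L_iM$ has the value $M$ at the elements $\geq i$ and $0$ elsewhere. For $M\in\cE(j)$, we have $L_iM\in\cE^I(j)$, and so
\[
\Hom(M[-j],V_i)\cong\Hom((L_iM)[-j],V_\bullet)=0.
\]
Thus $V_i\in\cV$ by Lemma \ref{lem:coaisle}, and $\varinjlim V_i\in\cV$ by assumption.

The exact functor $\varinjlim$ gives a triangle $\varinjlim U_i\to Y[-k]\to\varinjlim V_i\to\varinjlim U_i[1]$. Its second morphism is zero because $Y[-k]\in\theta^+(\cE)$. Hence $\varinjlim H^kU_i\to Y$ is surjective, and $Y$ is the directed union of the images of the morphisms $H^kU_i\to Y$. Each image lies in $\cE(k)$, since $H^kU_i$ and $Y$ do. It is also contained in $Y_i$, so it is finitely generated. Therefore $Y\in\vec\cC(k)$.
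\end{proof}

\begin{theorem}\label{thm:noeth}
The map $\cC\mapsto\theta^+(\vec\cC)$ gives a bijection between
\begin{enumerate}
\item ICE sequences in $\fmod R$,
\item $t$-structures on $D^+(\Mod R)$ whose aisles are homology-determined and whose coaisles are closed under direct limits.
\end{enumerate}
\end{theorem}

\begin{proof}
The map is well defined by Proposition \ref{prop:direct}. It is injective by Theorem \ref{thm:known} and the equality $\vec\cC(k)\cap\fmod R=\cC(k)$. It is surjective by Theorem \ref{thm:known} and Proposition \ref{prop:converse}.
\end{proof}

We now specialize to finite dimensional algebras. Let $[\cU,\cT]$ be an interval in $\tors\Lambda$ and let $\cT'\in[\cU,\cT]$. Let $\cU'$ be the intersection of $\cT'$ with all elements of $[\cU,\cT]$ that are covered by $\cT'$. Following \cite{Sak}, we call $[\cU',\cT']$ a \emph{maximal meet interval} in $[\cU,\cT]$. A \emph{decreasing sequence of maximal meet intervals of length $n$} consists of intervals $[\cU_k,\cT_k]$ for $1\leq k\leq n$, each a maximal meet interval in its predecessor, where $[\cU_0,\cT_0]=\tors\Lambda$. For every $\Lambda$, these sequences are in bijection with ICE sequences in $\fmod\Lambda$ of length $n+1$ \cite[Theorem 5.12]{Sak}.

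A $t$-structure \emph{restricts} to a triangulated subcategory if its truncation functors preserve that subcategory.

\begin{theorem}\label{thm:lattice}
For any finite dimensional algebra $\Lambda$ and any $n\geq1$, there are bijections between
\begin{enumerate}
\item $(n+1)$-intermediate $t$-structures on $D^+(\Mod\Lambda)$ whose aisles are homology-determined and whose coaisles are closed under direct limits,
\item ICE sequences in $\fmod\Lambda$ of length $n+1$,
\item decreasing sequences of maximal meet intervals in $\tors\Lambda$ of length $n$.
\end{enumerate}
A $t$-structure in {\rm(1)} restricts to $D^b(\fmod\Lambda)$ if and only if its ICE sequence is contravariantly finite.
\end{theorem}

\begin{proof}
A sequence $\cC$ has length $n+1$ if and only if $\vec\cC$ does. So Theorems \ref{thm:known} and \ref{thm:noeth} give the bijection between (1) and (2). The one between (2) and (3) was recalled above.

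If the $t$-structure of $\cC$ restricts, then $\theta^+(\vec\cC)\cap D^b(\fmod\Lambda)=\theta^b(\cC)$ is an aisle, so $\cC$ is contravariantly finite. Conversely, let $\cC$ be contravariantly finite. Then $\theta^b(\cC)$ is an aisle by Theorem \ref{thm:bdd}, and its coaisle is contained in that of $\theta^+(\vec\cC)$ by Proposition \ref{prop:direct}. Hence the two $t$-structures have the same truncation triangles on $D^b(\fmod\Lambda)$.
\end{proof}

\section{Algebras with two simple modules}\label{sec:two}

In this section, $K$ is algebraically closed. We ask for which algebras all the $t$-structures of Theorem \ref{thm:lattice} restrict to $D^b(\fmod\Lambda)$.

A \emph{two-term complex} is an object of $K^b(\proj\Lambda)$ concentrated in degrees $-1$ and $0$. For two-term complexes $X$ and $Y$, put $e(X,Y)=\dim_K\Hom(X,Y[1])$. The complex $X$ is \emph{presilting} if $e(X,X)=0$. The following lemma is standard, see \cite{DF,DIJ}.

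\begin{lemma}\label{lem:generic}
Let $T$, $X$ and $Y$ be two-term complexes such that $T$ is presilting and $[T]=[X]$ in $K_0(\proj\Lambda)$. Then $e(T,Y)\leq e(X,Y)$ and $e(Y,T)\leq e(Y,X)$. If $X$ is also presilting, then $X\cong T$.
\end{lemma}

\begin{proof}
After adding contractible summands, we may assume that $T$ and $X$ have the same terms $P^{-1}$ and $P^0$. The group $\Aut(P^{-1})\times\Aut(P^0)$ acts on the space $\Hom_\Lambda(P^{-1},P^0)$ of differentials. The derivative of the orbit map of $T$ has cokernel $\Hom(T,T[1])=0$, so the orbit of $T$ is open and dense. The functions $e(-,Y)$ and $e(Y,-)$ are coranks of matrices whose entries are regular functions on this space. Hence they take their minimal values on that orbit. The last assertion holds because two dense open orbits coincide.
\end{proof}

\begin{theorem}\label{thm:demonet}
Suppose that $\Lambda$ has two simple modules. Then $\Lambda$ is $\tau$-tilting finite if and only if every element of $K_0(\proj\Lambda)$ is the class of a two-term presilting complex.
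\end{theorem}

\begin{proof}
If $\Lambda$ is $\tau$-tilting finite, the cones spanned by the summands of two-term silting complexes cover $K_0(\proj\Lambda)\otimes\mathbb{R}$ \cite{DIJ}, and each is spanned by a $\Z$-basis \cite[Theorem 5.1]{AIR}. This gives one direction.

Conversely, suppose that each $g\in K_0(\proj\Lambda)$ is the class of a two-term presilting complex $T_g$. By Lemma \ref{lem:generic}, $T_g$ is unique up to isomorphism. Put
\[
s(g,h)=e(T_g,T_h)+e(T_h,T_g)\in\N.
\]
We claim that
\begin{equation}\label{eq:descent}
s(g,h)>0\quad\Longrightarrow\quad s(g,g+h)<s(g,h)\ \text{ and }\ s(g+h,h)<s(g,h).
\end{equation}
By symmetry, we may assume that there is a nonzero morphism $\xi\colon T_g\to T_h[1]$. Complete it to a triangle
\[
T_h\to X\to T_g\xrightarrow{\xi}T_h[1].
\]
Then $X$ is a two-term complex of class $g+h$. Since $T_g$ and $T_h$ are presilting, we have exact sequences
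\begin{align*}
&\End(T_g)\to\Hom(T_g,T_h[1])\to\Hom(T_g,X[1])\to0, &&0\to\Hom(X,T_g[1])\to\Hom(T_h,T_g[1]),\\
&\End(T_h)\to\Hom(T_g,T_h[1])\to\Hom(X,T_h[1])\to0, &&0\to\Hom(T_h,X[1])\to\Hom(T_h,T_g[1]).
\end{align*}
In both sequences on the left, the image of the first map contains $\xi\neq0$. Therefore
\[
e(T_g,X)+e(X,T_g)<s(g,h),\qquad e(X,T_h)+e(T_h,X)<s(g,h).
\]
By Lemma \ref{lem:generic}, these inequalities persist when $X$ is replaced by $T_{g+h}$. This proves \eqref{eq:descent}.

Next we show, by induction on $s(g,h)$, that only finitely many indecomposable complexes occur as direct summands of the complexes $T_x$ with $x\in\N g+\N h$. If $s(g,h)=0$, then $T_g^{\oplus a}\oplus T_h^{\oplus b}$ is presilting, so it is isomorphic to $T_{ag+bh}$, and the assertion follows. If $s(g,h)>0$, we use
\[
\N g+\N h=\bigl(\N g+\N(g+h)\bigr)\cup\bigl(\N(g+h)+\N h\bigr).
\]
By \eqref{eq:descent}, the induction hypothesis applies to both parts.

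Since $K_0(\proj\Lambda)\cong\Z^2$ is a union of four sets of the form $\N g+\N h$, there are only finitely many indecomposable two-term presilting complexes.
\end{proof}

Theorem \ref{thm:demonet} says that $\Lambda$ satisfies Demonet's lattice point conjecture: if $\Lambda$ is $\tau$-tilting infinite, then some element of $K_0(\proj\Lambda)$ lies outside all cones of two-term silting complexes. Asai \cite[Theorem 1.8]{Asa} proved that a $\tau$-tilting infinite algebra over an algebraically closed field which satisfies this conjecture has an infinite \emph{semibrick}, that is, infinitely many pairwise Hom-orthogonal bricks.

\begin{theorem}\label{thm:sharp}
Suppose that $\Lambda$ has two simple modules. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is $\tau$-tilting finite.
\item $\theta^b(\cC)$ is an aisle in $D^b(\fmod\Lambda)$ for every ICE sequence $\cC$ of length $3$.
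\item Every wide subcategory of $\fmod\Lambda$ is functorially finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:tf} shows that (1) implies (2).

Assume (2), and let $\cW$ be a wide subcategory. The smallest torsion class $\cT$ containing $\cW$ satisfies $\alpha\cT=\cW$ \cite[Proposition 3.3]{MS}. So there is an ICE sequence of length $3$ with $\cC(-1)=\cT$ and $\cC(0)=\cW$. By Theorem \ref{thm:known} and Lemma \ref{lem:ff}, $\cW$ is functorially finite. Thus (3) holds.

If (1) fails, then Theorem \ref{thm:demonet} and Asai's theorem give an infinite semibrick. Its extension closure is a wide subcategory whose simple objects are these bricks \cite{Rin}. By Lemma \ref{lem:ff}, this subcategory is not functorially finite, so (3) fails.
\end{proof}

\begin{remark}
Mousavand and Paquette \cite{MP} showed that a lattice point outside the silting cones yields infinitely many bricks of the same dimension. Hence Theorem \ref{thm:demonet} also gives the second brick-Brauer--Thrall conjecture for algebras with two simple modules.

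The number of simple modules is used only in the last sentence of the proof of Theorem \ref{thm:demonet}. For a monoid with three generators $g,h,l$, the descent does not apply directly, because we have no control on $s(g+h,l)$ beyond the bound $s(g,l)+s(h,l)$.
\end{remark}

\end{document}
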